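\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=violet,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\mf}{{\mathfrak M}}
\newcommand{\XT}{{\mathfrak X}}
\newcommand{\PT}{{\mathfrak X}_+}
\newcommand{\VV}{{\mathbb V}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\lb}{\lambda}
\newcommand{\esi}{\varepsilon}
\newcommand{\cha}{{\mathsf{ch}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\setlength{\parskip}{2pt plus 4pt minus 0pt}

\title[The weighted sum formula for Lusztig's $q$-analogues]
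{An elementary proof of the weighted sum formula for Lusztig's $q$-analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $\g$ be a semisimple Lie algebra over an algebraically closed field of characteristic
zero. For a dominant weight $\lb$, let $\VV_\lb$ be the corresponding simple module and
$m_\lb^\mu$ the multiplicity of $\mu$ in it. Lusztig~\cite{Lus} defined a $q$-analogue
$\mf_\lb^\mu(q)$ of this number, and his definition makes sense for every weight $\mu$,
dominant or not. The main theorem of Panyushev's article \cite[Theorem\,3.2]{Pa} states that
\[
  \sum_{\mu} m_\gamma^\mu\,\mf_\lb^\mu(q)=\sum_{\mu} m_\lb^\mu\,\mf_\gamma^\mu(q)
  =\mf^0_{\lb^*\otimes\gamma}(q)
  =\sum_{\nu\ \text{dominant}}\mf_\lb^\nu(q)\,\mf_\gamma^\nu(q)\,\frac{t_0(q)}{t_\nu(q)}
\]
for all dominant $\lb$ and $\gamma$. Here the third expression is the $q$-analogue of the
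zero weight multiplicity in $\VV_\lb^*\otimes\VV_\gamma$, and $t_\nu(q)$ is the Poincar\'e
polynomial of the stabiliser of $\nu$ in the Weyl group. In this note, we derive all three
equalities from Weyl's character formula and elementary properties of root systems.

The proof in \cite{Pa} has two parts. The second equality is obtained from Euler
characteristics of vector bundles on the cotangent bundle of the flag variety, using
\cite[Lemma\,6.1]{Br}. The last equality is quoted from R.\,Gupta
(Brylinski)~\cite[Cor.\,2.4]{Gu2}, and the first is deduced from it. Gupta's formula is the
harder part. The usual way to it goes through four facts on Hall--Littlewood polynomials:
their triangularity, their orthogonality for a Weyl group invariant kernel, Macdonald's
identity for $t_0(q)$~\cite{Ma1}, and Kato's expansion of the characters~\cite{Ka}.
See \cite{Gu1}, \cite[\S\,10]{Ma2}, and \cite{NR,St} for this theory. We assume none of
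these facts. One computation, Proposition~\ref{prop:key}, takes their place.

In Section~\ref{sect:gen}, we recall Gupta's generating function for the $q$-analogues
and write her bilinear form as a constant term against a kernel $\xi$. The first two
equalities then amount to the symmetry of this form, so that no geometry is needed.

In Section~\ref{sect:HL}, we expand the product of $\xi$ and a Hall--Littlewood polynomial
$R_\nu$. The expansion is that of Viswanath~\cite[\S\,4.1]{Vi}, who adapted ideas of
Macdonald and obtained Kato's theorem by reading off the coefficients of dominant weights.
This is the earlier argument closest to ours. What we add is the observation that the same
expansion contains no weight shorter than $\nu$, and that its terms of length $|\nu|$ are
exactly $\sum_w q^{\ell(w)}e^{w\nu}$. The orthogonality relations and the norms follow in
one line, with the factor $t_0(q)$ appearing as the sum of these coefficients.

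The theorem is deduced in Section~\ref{sect:sum}.

\subsection*{Main notation}
We fix a Cartan subalgebra of $\g$ and a system of positive roots.

{\bf --} \ $\Delta^+$ is the set of positive roots, $\rho$ is their half-sum, and $Q_+$ is
the monoid that they generate.

{\bf --} \ $\XT$ is the full weight lattice and $\PT$ is the set of dominant weights.
(The theorem for any connected group with Lie algebra $\g$ is covered, because
$\mf_\lb^\mu(q)=0$ unless $\lb-\mu\in Q_+$.)

{\bf --} \ $W$ is the Weyl group, with length function $\ell$, sign
$\esi(w)=(-1)^{\ell(w)}$, and longest element $w_0$. For $\nu\in\PT$, the stabiliser of $\nu$
is $W_\nu$, and $t_\nu(q)=\sum_{w\in W_\nu}q^{\ell(w)}$.

{\bf --} \ $(\ ,\ )$ is a $W$-invariant Euclidean inner product on $\XT\otimes\mathbb R$,
and $|\mu|=(\mu,\mu)^{1/2}$ is the {\it length\/} of a weight $\mu$. Thus $(\nu,\eta)\ge0$
for $\nu\in\PT$ and $\eta\in Q_+$.

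{\bf --} \ $\chi_\lb=\cha(\VV_\lb)=\sum_\mu m_\lb^\mu e^\mu$ is the character of $\VV_\lb$.

\section{Generalities on $q$-analogues and a bilinear form}
\label{sect:gen}

\noindent
Set $\FF=\mathbb Q(q)$, and let $\Lambda=\FF[\XT]^W$ be the ring of $W$-invariant finite
sums of exponentials. We compute in the ring $\cE$ of formal series
$F=\sum_{\mu\in\XT}[F]_\mu\,e^\mu$, where $[F]_\mu\in\FF$, that are supported in finitely
many sets of the form $\lb-Q_+$. A weight $\mu$ {\it occurs\/} in $F$ if $[F]_\mu\ne0$. Put
\[
   J=\sum_{w\in W}\esi(w)\,w,\qquad
   D_q=e^\rho\prod_{\beta\in\Delta^+}(1-qe^{-\beta}),\qquad
   \xi=\frac{D_1}{D_q}=\prod_{\beta\in\Delta^+}\frac{1-e^{-\beta}}{1-qe^{-\beta}} .
\]
The series $\xi$ is supported in $-Q_+$, and $[\xi]_0=1$. Weyl's character formula reads
$\chi_\lb=J(e^{\lb+\rho})/D_1$. Each $J(e^\mu)$ is either zero or $\pm J(e^{\lb+\rho})$ for
some $\lb\in\PT$. Hence $J(f)/D_1\in\Lambda$ for every $f\in\FF[\XT]$.

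For $\lb\in\PT$ and $\mu\in\XT$, Lusztig's $q$-analogue is
\[
  \mf_\lb^\mu(q)=\sum_{w\in W}\esi(w)\,\cP_q\bigl(w(\lb+\rho)-\mu-\rho\bigr),
  \quad\text{where}\quad
  \sum_{\eta}\cP_q(\eta)e^{-\eta}=\prod_{\beta\in\Delta^+}\frac1{1-qe^{-\beta}} .
\]
This is the coefficient of $e^\mu$ in $J(e^{\lb+\rho})/D_q$. Therefore, as noticed in
\cite[5.1]{Gu1},
\begin{equation}\label{eq:gen}
     \mf_\lb^\mu(q)=[\chi_\lb\,\xi]_\mu .
\end{equation}

Let $f\mapsto\bar f$ be the $\FF$-linear involution of $\FF[\XT]$ that takes $e^\mu$ to
$e^{-\mu}$. Define an $\FF$-bilinear form on $\Lambda$ by
\begin{equation}\label{eq:form}
   \langle f,g\rangle=[f\,\bar g\,\xi]_0=\sum_{\mu\in\XT}[f\xi]_\mu\,[g]_\mu .
\end{equation}

\begin{lm}\label{lm:sym}
The form $\langle\ ,\ \rangle$ is symmetric.
\end{lm}
\begin{proof}
The map $-w_0$ permutes $\Delta^+$. It therefore induces an automorphism of $\cE$ that
fixes $\xi$ and preserves constant terms. On $\Lambda$, this automorphism is
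$f\mapsto\bar f$. Hence $[f\bar g\xi]_0=[\bar fg\xi]_0$.
\end{proof}

For a nonzero $f\in\Lambda$, let $\|f\|$ be the greatest length of a weight occurring in $f$.

\begin{lm}\label{lm:top}
Let $f\in\Lambda$ be nonzero.
\begin{itemize}
\item[\sf (i)] If $\nu\in\PT$ and $|\nu|\ge\|f\|$, then $[f\xi]_\nu=[f]_\nu$.
\item[\sf (ii)] Some dominant weight occurs in $f\xi$, and the greatest length of such a
weight is $\|f\|$.
\end{itemize}
\end{lm}
\begin{proof}
We have $[f\xi]_\nu=\sum_{\eta\in Q_+}[f]_{\nu+\eta}\,[\xi]_{-\eta}$. Since
$|\nu+\eta|^2\ge|\nu|^2+|\eta|^2$, only $\eta=0$ contributes, which gives (i). As $f$ is
$W$-invariant, a dominant weight of length $\|f\|$ occurs in $f$. So (ii) follows from (i).
\end{proof}

\section{Hall--Littlewood polynomials and the length of weights}
\label{sect:HL}

\noindent
For $\nu\in\PT$, set
\[
     R_\nu=J(e^\nu D_q)/D_1\in\Lambda .
\]
The quotient $R_\nu/t_\nu(q)$ is the usual Hall--Littlewood polynomial. We need only the
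definition.

\begin{prop}\label{prop:key}
For any $\nu\in\PT$, we have
\[
    R_\nu\,\xi=\sum_{w\in W}q^{\ell(w)}e^{w\nu}+E_\nu ,
\]
where every weight occurring in $E_\nu$ is non-dominant and strictly longer than $\nu$.
\end{prop}
\begin{proof}
Let $N(w)=\{\beta\in\Delta^+\mid w^{-1}\beta\notin\Delta^+\}$. This set has $\ell(w)$
elements, and changing their signs turns $\Delta^+$ into $w\Delta^+$. In particular,
$w\rho=\rho-\sum_{\beta\in N(w)}\beta$. Thus $w(D_q)$ is obtained from $D_q$ by replacing
the factor $1-qe^{-\beta}$ with $e^{-\beta}(1-qe^{\beta})=-(q-e^{-\beta})$ for each
$\beta\in N(w)$. Consequently,
\begin{equation}\label{eq:expand}
   R_\nu\,\xi=\frac{J(e^\nu D_q)}{D_q}
   =\sum_{w\in W}e^{w\nu}\prod_{\beta\in N(w)}\frac{q-e^{-\beta}}{1-qe^{-\beta}} .
\end{equation}
Each fraction in the product is a power series in $e^{-\beta}$ with constant term $q$.
The summand indexed by $w$ therefore consists of $q^{\ell(w)}e^{w\nu}$ and of terms of
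weight $\mu=w\nu-\eta$, where $\eta\ne0$ is a sum of roots from $N(w)$, repetitions allowed.
For $\beta\in N(w)$, we have $(w\nu,\beta)=(\nu,w^{-1}\beta)\le0$. Hence $(w\nu,\eta)\le0$,
and so
\[
   (\mu,\eta)=(w\nu,\eta)-|\eta|^2<0,\qquad
   |\mu|^2=|\nu|^2-2(w\nu,\eta)+|\eta|^2>|\nu|^2 .
\]
Since $\eta\in Q_+$, the first inequality shows that $\mu$ is not dominant. The second
shows that $\mu$ is longer than $\nu$.
\end{proof}

\begin{cl}\label{cl:HL}
For all $\lb,\nu,\kappa\in\PT$, we have
\begin{itemize}
\item[\sf (i)] \ $[R_\nu\xi]_\kappa=\delta_{\nu\kappa}\,t_\nu(q)$ \ and \ $\|R_\nu\|=|\nu|$;
\item[\sf (ii)] \ $\chi_\lb=\sum_{\nu\in\PT}\mf_\lb^\nu(q)\,R_\nu/t_\nu(q)$, the sum being
finite;
\item[\sf (iii)] \ $\langle R_\nu,R_\kappa\rangle=\delta_{\nu\kappa}\,t_0(q)\,t_\nu(q)$.
\end{itemize}
\end{cl}
\begin{proof}
(i) The weight $w\nu$ is dominant exactly when $w\in W_\nu$. So the first formula follows
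from Proposition~\ref{prop:key}. In particular, $R_\nu\ne0$, and Lemma~\ref{lm:top}(ii)
gives the second.

(ii) By \eqref{eq:gen} and Lemma~\ref{lm:top}(ii), only weights with
$|\nu|\le\|\chi_\lb\|$ contribute, so the sum is finite. Let $f\in\Lambda$ be the difference
of the two sides. By \eqref{eq:gen} and (i), no dominant weight occurs in $f\xi$. Hence
$f=0$ by Lemma~\ref{lm:top}(ii).

(iii) By Lemma~\ref{lm:sym}, we may assume that $|\kappa|\le|\nu|$. Then
$\|R_\kappa\|\le|\nu|$, so no weight of $E_\nu$ occurs in $R_\kappa$. Using in turn
\eqref{eq:form} with Proposition~\ref{prop:key}, the $W$-invariance of $R_\kappa$,
Lemma~\ref{lm:top}(i), and part (i), we get
\[
  \langle R_\nu,R_\kappa\rangle=\sum_{w\in W}q^{\ell(w)}[R_\kappa]_{w\nu}
  =t_0(q)\,[R_\kappa]_\nu=t_0(q)\,[R_\kappa\xi]_\nu
  =\delta_{\nu\kappa}\,t_0(q)\,t_\nu(q). \qedhere
\]
\end{proof}

\begin{rmk}
The three statements are known. The first formula in (i) is \cite[Prop.\,2]{Vi}, proved
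there from \eqref{eq:expand} by means of the dominance order. Part (ii) is Kato's
theorem~\cite{Ka}. Part (iii) is, up to normalisation, Macdonald's orthogonality relation
\cite[\S\,10]{Ma2}. Treating one order of $\nu,\kappa$ and appealing to symmetry is a
standard device in that setting. In type $\mathsf A$, Venkateswaran
\cite[Theorem\,3.1]{Ve} also proves orthogonality by evaluating the Weyl group summands one
at a time, as torus integrals.
\end{rmk}

\begin{rmk}
Macdonald's identity~\cite{Ma1}, which in our notation is $R_0=t_0(q)$, was not used.
It comes out as the case $\lb=0$ of (ii).
\end{rmk}

\section{The weighted sum formula}
\label{sect:sum}

\noindent
The definition of $\mf^0_\lb(q)$ extends additively to finite-dimensional modules: if
$V=\bigoplus_j\VV_{\lb_j}$, then $\mf_V^0(q)=\sum_j\mf_{\lb_j}^0(q)$. By \eqref{eq:gen},
\begin{equation}\label{eq:zero}
     \mf_V^0(q)=[\cha(V)\,\xi]_0 .
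\end{equation}
For $V=\VV_\lb^*\otimes\VV_\gamma$, this polynomial is denoted by
$\mf^0_{\lb^*\otimes\gamma}(q)$.

\begin{thm}[{\cite[Theorem\,3.2]{Pa}}]\label{thm:main}
For all $\lb,\gamma\in\PT$,
\[
  \sum_{\mu\in\XT} m_\gamma^\mu\,\mf_\lb^\mu(q)=\sum_{\mu\in\XT} m_\lb^\mu\,\mf_\gamma^\mu(q)
  =\mf^0_{\lb^*\otimes\gamma}(q)
  =\sum_{\nu\in\PT}\mf_\lb^\nu(q)\,\mf_\gamma^\nu(q)\,\frac{t_0(q)}{t_\nu(q)} .
\]
\end{thm}
\begin{proof}
By \eqref{eq:gen} and \eqref{eq:form}, the first expression is
$\langle\chi_\lb,\chi_\gamma\rangle$ and the second is $\langle\chi_\gamma,\chi_\lb\rangle$.
By \eqref{eq:zero}, the third is
$[\bar\chi_\lb\,\chi_\gamma\,\xi]_0=\langle\chi_\gamma,\chi_\lb\rangle$. These three agree
by Lemma~\ref{lm:sym}. Finally, parts (ii) and (iii) of Corollary~\ref{cl:HL} give
\[
  \langle\chi_\lb,\chi_\gamma\rangle
  =\sum_{\nu,\kappa\in\PT}\frac{\mf_\lb^\nu(q)\,\mf_\gamma^\kappa(q)}{t_\nu(q)\,t_\kappa(q)}\,
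   \langle R_\nu,R_\kappa\rangle
  =\sum_{\nu\in\PT}\mf_\lb^\nu(q)\,\mf_\gamma^\nu(q)\,\frac{t_0(q)}{t_\nu(q)} . \qedhere
\]
\end{proof}

\begin{rmk}
The proof also works with unequal parameters. Attach an indeterminate $q_\beta$ to each root
so that $q_{w\beta}=q_\beta$ for all $w\in W$. Replace $qe^{-\beta}$ with
$q_\beta e^{-\beta}$, and $q^{\ell(w)}$ with $\prod_{\beta\in N(w)}q_\beta$, throughout.
Since $-w_0\beta\in W\beta$, Lemma~\ref{lm:sym} still holds, and the other steps are
unchanged. Hence Theorem~\ref{thm:main} remains true for the resulting multi-parameter
analogues.
\end{rmk}

\end{document}
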